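\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\def\d{\delta}
\def\e{\varepsilon}
\def\f{\varphi}
\def\n{\nu}
\def\s{\sigma}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Dispersive estimates on product cones]{Dispersive estimates on product cones without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Taira's pointwise bounds for the Schr\"odinger propagator on the cone over a sphere of radius $\rho$, and of the asymptotic formula which shows their optimality. We write the kernel as one contour integral and obtain the bounds by taking absolute values. No oscillatory integral is estimated, and no asymptotic expansion of a special function is used. The argument applies to every $\rho>0$.
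\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $n\geq 3$ and $\rho>0$, and equip $X=(0,\infty)\times\rho\mathbb{S}^{n-1}$ with the metric $g=dr^2+r^2g_{\rho\mathbb{S}^{n-1}}$. We put $d=\frac{n-2}{2}$, fix $c>-d^2$, and let $H$ be the Friedrichs extension of
\begin{align*}
-\Delta_g+\frac{c}{r^2}\quad\text{on } C_c^\infty(X).
\end{align*}
Taira \cite{T} showed that for $c\geq0$ the dispersive estimate
\begin{align}\label{eq:disp}
\|e^{itH}\|_{L^1\to L^\infty}\lesssim |t|^{-\frac n2}
\end{align}
holds if $\rho\geq1$, and fails if $\rho<1$ and $\rho^{-1}\notin2\mathbb{N}$. Both facts come from pointwise results on the integral kernel. This note has three aims:
\begin{itemize}
\item To derive all the upper bounds of \cite[Theorem 1.1]{T} from a single inequality (Proposition \ref{prop:upper}), proved by the triangle inequality on a suitable contour.
\item To obtain the asymptotic formula of \cite[Theorem 1.4]{T} by computing a residue.
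\item To dispense with the hypothesis $\rho^{-1}\notin 2\mathbb{N}$ in both results.
\end{itemize}
The proof in \cite{T} follows \cite{TT}. It splits a Bessel--Gegenbauer series into three ranges, inserts uniform asymptotics for both families of functions, converts sums into integrals, and applies several forms of the stationary phase theorem, including degenerate ones. We use none of these steps. We integrate instead along a curve on which the oscillating factor has constant modulus. The rest of the integrand is a perturbed Poisson kernel of the sphere, and for the upper bounds only its size matters.

We now describe earlier work and the origin of the ideas. The estimate \eqref{eq:disp} is due to Ford \cite{F} for flat two-dimensional cones, and to Fanelli-Felli-Fontelos-Primo \cite{FFFP} for $n=3$, $\rho=1$. Jia-Zhang \cite{JZ} treated general links with conjugate radius greater than $\pi$, which covers $\rho>1$. They also start from Schl\"afli's integral, but their contour runs along the real axis, where a parametrix for the wave group of the link is needed. Their later paper \cite{JZ2} uses Legendre distributions to prove upper bounds in the presence of conjugate points. It applies to all $\rho$ when $c\geq0$, and to far more general geometries than ours.

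The closest precedent for our method is due to Constales-De Bie-Lian \cite{CDL}. They found that the Laplace transform of the series \eqref{eq:defI} below is expressed by the Poisson kernel when the orders $\n_m$ are proportional to $m+d$. De Bie-Lian-Maes \cite{DLM} deduced from this polynomial bounds for rational parameters, and boundedness outside an angular region. Our contour is a line of integration for the inverse of this Laplace transform, at distance $1/x$ from the singularities. Taking absolute values at that distance, and subtracting the leading poles, are classical devices for estimating Taylor coefficients; see \cite{FO}. What we add is that these devices give the sharp bounds uniformly in the angle, and that general orders $\n_m$ require only Taylor's formula.

For $t>0$ and $(r_1,y_1),(r_2,y_2)\in X$ we write
\begin{align*}
x=\frac{r_1r_2}{2t},\qquad \f=\cos^{-1}(\rho^{-2}y_1\cdot y_2)\in[0,\pi],\qquad \n_0=\sqrt{d^2+c}.
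\end{align*}
Negative times follow by complex conjugation. Constants may depend on $n,\rho,c$ and on the number $\e_0$ below, but not on $t,r_j,y_j$.

\begin{thm}\label{thm:dispersive}
Let $0<\e_0<\frac\pi2$.

\noindent$(i)$ The bound
\begin{align*}
|e^{itH}(r_1,y_1,r_2,y_2)|\lesssim t^{-\frac n2}(1+x^{-1})^{d-\n_0}
\end{align*}
holds for all $t,r_1,r_2>0$ in each of the following cases:
\begin{itemize}
\item[$(a)$] $\rho>0$ and $\f\in[\e_0,\pi-\e_0]$;
\item[$(b)$] $\rho\geq1$ and $\f\in[0,\pi]$;
\item[$(c)$] $\rho\geq\frac12$ and $\f\in[0,\pi-\e_0]$.
\end{itemize}

\noindent$(ii)$ For every $\rho>0$, all $t,r_1,r_2>0$ and all $\f\in[0,\pi]$,
\begin{align*}
|e^{itH}(r_1,y_1,r_2,y_2)|\lesssim t^{-\frac n2}(1+x)^{d}(1+x^{-1})^{d-\n_0}.
\end{align*}
\end{thm}

This contains \cite[Theorem 1.1]{T}, where $\rho>\frac12$ in $(c)$, and $\rho<1$, $\rho^{-1}\notin2\mathbb{N}$ in $(ii)$. To state the optimality result, we introduce
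\begin{align*}
L_\f=\{\rho(\pm\f+2\pi q)\mid q\in\mathbb{Z}\},\qquad \sG(\f)=L_\f\cap(0,\pi).
\end{align*}
Thus $\sG(\f)$ lists the lengths in $(0,\pi)$ of the geodesics from $y_1$ to $y_2$. Its cardinality is bounded uniformly in $\f$, and
\begin{align*}
\sG(0)\neq\emptyset\iff\rho<\tfrac12,\qquad \sG(\pi)\neq\emptyset\iff\rho<1.
\end{align*}
For $\f\in\{0,\pi\}$, that is, for $y_2=\pm y_1$, we set
\begin{align*}
T_\f(x)=\sum_{\ell\in\sG(\f)}(\sin\ell)^{n-2}e^{id\ell/\rho}e^{ix\cos\ell},\qquad \kappa_n=\frac{2^{-d}\,i}{(n-2)!\,|\mathbb{S}^{n-1}|}.
\end{align*}

\begin{thm}\label{thm:optimality}
Let $\rho>0$ and $\f\in\{0,\pi\}$. For $x\geq1$,
\begin{align}\label{eq:asym}
e^{itH}(r_1,y_1,r_2,y_2)=t^{-\frac n2}e^{\frac{r_1^2+r_2^2}{4it}}\left(\kappa_nx^dT_\f(x)+O(1+x^{d-1})\right).
\end{align}
If $\sG(\f)\neq\emptyset$, there are $C,R>0$ such that every interval of length $R$ in $[R,\infty)$ contains a value of $x$ for which
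\begin{align}\label{eq:lower}
|e^{itH}(r_1,y_1,r_2,y_2)|\geq Ct^{-\frac n2}(1+x)^d.
\end{align}
Moreover, \eqref{eq:lower} holds for some $C>0$ and all large $x$ if and only if $\liminf_{x\to\infty}|T_\f(x)|>0$. This is the case, for instance, when $\sG(\f)$ has exactly one element.
\end{thm}

\begin{rem}
The expansion in \cite[Theorem 1.4]{T} is indexed by $\mu_0=\sin\ell$ and the sign $\s_1$ of $\cos\ell$. Its remainder is $O(x^{d-\frac12})$, which \eqref{eq:asym} implies. That theorem also asserts \eqref{eq:lower} for \emph{all} large $x$. We do not prove this clause, because it is false in general: the terms of $T_\f$ can cancel (see Appendix \ref{app}). The version above suffices for the optimality of Theorem \ref{thm:dispersive} $(ii)$ and for the failure of \eqref{eq:disp}.
\end{rem}

\begin{cor}\label{cor:main}
The estimate \eqref{eq:disp} holds if and only if $\rho\geq1$ and $c\geq0$.
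\end{cor}

\subsection{Expression of the integral kernel}

Let $J_\n$ and $C_m^d$ denote the Bessel functions and the Gegenbauer polynomials, and put
\begin{align*}
Z_m(\f)=\frac{m+d}{d}C_m^d(\cos\f),\qquad \n_m=\sqrt{\rho^{-2}m(m+2d)+d^2+c}.
\end{align*}
The projection onto the $m$-th eigenspace of $\rho\mathbb{S}^{n-1}$ has kernel $Z_m(\f)/(\rho^{n-1}|\mathbb{S}^{n-1}|)$. Separation of variables and Weber's integral give the standard formula (\cite{C}, \cite[\S2]{JZ})
\begin{align}
e^{itH}(r_1,y_1,r_2,y_2)&=\frac{i\,e^{\frac{r_1^2+r_2^2}{4it}}}{\rho^{n-1}|\mathbb{S}^{n-1}|(2t)^{\frac n2}}\,\sI(x,\f),\label{eq:kernel}\\
\sI(x,\f)&=x^{-d}\sum_{m=0}^\infty e^{\frac{i\pi}{2}\n_m}J_{\n_m}(x)Z_m(\f).\label{eq:defI}
\end{align}
The formula printed in \cite{T,JZ} is the complex conjugate of this one, which does not affect any estimate. With our signs, the case $\rho=1$, $c=0$ gives the kernel of $e^{-it\Delta}$ on $\mathbb{R}^n$.

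Apart from \eqref{eq:kernel}, we need four textbook facts about special functions. For $\n,x>0$ and $|z|<1$,
\begin{gather}
|J_\n(x)|\leq\frac{(x/2)^\n}{\Gamma(\n+1)},\qquad |Z_m(\f)|\lesssim(1+m)^{n-2},\label{eq:trivial}\\
\sum_{m=0}^\infty Z_m(\f)z^m=\frac{1-z^2}{(1-2z\cos\f+z^2)^{d+1}},\label{eq:poisson}\\
e^{\frac{i\pi}{2}\n}J_\n(x)=\frac1{2\pi}\int_{-\frac\pi2+i\infty}^{\frac{3\pi}2+i\infty}e^{ix\cos s+i\n s}\,ds.\label{eq:schlafli}
\end{gather}
The bounds \eqref{eq:trivial} are \cite[10.14.4, 18.14.4]{NIST}. The Poisson kernel \eqref{eq:poisson} results from applying $1+d^{-1}z\partial_z$ to the generating function \cite[18.12.4]{NIST}. Formula \eqref{eq:schlafli} is the Schl\"afli--Sommerfeld integral \cite[10.9.17]{NIST} after an affine change of variable. Its path consists of the segment $[-\frac\pi2,\frac{3\pi}2]$ and the two vertical rays above its endpoints.

\section{The sum for small $x$}

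The following well-known estimate is included for completeness (compare \cite{F,JZ,T}).

\begin{prop}\label{prop:small}
We have $|\sI(x,\f)|\lesssim x^{\n_0-d}$ for $0<x\leq1$ and $\f\in[0,\pi]$.
\end{prop}

\begin{proof}
Use \eqref{eq:trivial} and $x^{\n_m}\leq x^{\n_0}$. The series $\sum_m(1+m)^{n-2}/\Gamma(\n_m+1)$ converges because $\n_m\sim m/\rho$.
\end{proof}

\begin{rem}\label{rem:small}
The same bounds show that $\sI$ is continuous, and that the terms with $m\geq1$ contribute $O(x^{\n_1-d})$ as $x\to0$. Hence $x^{d-\n_0}\sI(x,\f)$ has a non-zero limit as $x\to0$.
\end{rem}

\section{The sum for large $x$}

Throughout this section $x\geq1$ and $s=\s+i\tau$.

\subsection{The contour}

Since $|e^{ix\cos s}|=e^{x\sin\s\sinh\tau}$, this factor has modulus $e$ on the curve
\begin{align*}
\gamma_x=\{s\mid 0<\s<\pi,\ \sin\s\sinh\tau=1/x\},
\end{align*}
which we orient by increasing $\s$. The path in \eqref{eq:schlafli} can be moved to $\gamma_x$. Indeed, on the two horizontal segments joining these paths at height $\tau$, the integrand is at most $e^{1-\n\tau}$ in modulus. On $\gamma_x$ we have $\tau\geq\sinh^{-1}(1/x)>0$, so we may sum under the integral sign and get
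\begin{align}\label{eq:contour}
\sI(x,\f)=\frac{x^{-d}}{2\pi}\int_{\gamma_x}e^{ix\cos s}W(s)\,ds,\qquad W(s)=\sum_{m=0}^\infty e^{i\n_ms}Z_m(\f).
\end{align}
By \eqref{eq:trivial}, $|W(s)|\lesssim e^{-\n_0\tau}$ for $\tau\geq1$. The main contribution will therefore come from the rectangle
\begin{align*}
Q=\{s\mid 0\leq\s\leq\pi,\ 0<\tau\leq1\}.
\end{align*}

For $\ell\in\mathbb{R}$, put $\eta_\ell=\sin\ell$ if $0<\ell<\pi$ and $\eta_\ell=0$ otherwise. Define $h_\ell>0$ by
\begin{align}\label{eq:defh}
2xh_\ell(h_\ell+\eta_\ell)=1.
\end{align}

\begin{lem}\label{lem:curve}
We have $|s-\ell|\geq h_\ell$ on $\gamma_x\cap Q$. For each fixed $a>0$, uniformly in $x$ and $\ell$,
\begin{align*}
\int_{\gamma_x\cap Q}|s-\ell|^{-a-1}|ds|\lesssim h_\ell^{-a},\qquad \int_{\gamma_x\setminus Q}e^{-a\tau}|ds|\lesssim1.
\end{align*}
\end{lem}

\begin{proof}
The function $\ell\mapsto\eta_\ell$ is $1$-Lipschitz. So on $Q$ we have $\sin\s\leq|s-\ell|+\eta_\ell$, and also $\sinh\tau\leq2\tau\leq2|s-\ell|$. On $\gamma_x\cap Q$ this gives $1\leq2x|s-\ell|(|s-\ell|+\eta_\ell)$, which is the first claim.

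The curve $\gamma_x$ consists of two arcs along which $\s$ and $\tau$ are monotone. Hence its length inside a square of side $r$ parallel to the axes is at most $4r$. The two integral bounds follow by summing over the sets $\{2^jh_\ell\leq|s-\ell|<2^{j+1}h_\ell\}$ and $\{j\leq\tau<j+1\}$, $j\geq0$, respectively.
\end{proof}

\subsection{The size of the integrand}

Put $k_m=(m+d)/\rho$, so that $\n_m^2=k_m^2+b$ with a real constant $b$. We compare $W$ with the function
\begin{align}\label{eq:defP}
P(s)=\sum_{m=0}^\infty e^{ik_ms}Z_m(\f)=\frac{e^{ids/\rho}(1-z^2)}{\big((1-ze^{i\f})(1-ze^{-i\f})\big)^{d+1}},\qquad z=e^{is/\rho},
\end{align}
where the second equality is \eqref{eq:poisson}.

\begin{lem}\label{lem:size}
Let $\d=\dist(s,L_\f)$. Uniformly for $s\in Q$ and $\f\in[0,\pi]$,
\begin{align*}
|W(s)|\lesssim\d^{-d-1}(\d+\sin\f)^{-d},\qquad |W(s)-P(s)|\lesssim\d^{-d}(\d+\sin\f)^{-d}.
\end{align*}
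\end{lem}

\begin{proof}
We first bound $P$ for $0<\tau\leq2$. Let $A\leq B$ be the two numbers $|1-ze^{\pm i\f}|$. Then $A\gtrsim\d$, because $|1-e^{iw}|\gtrsim\dist(w,2\pi\mathbb{Z})$ when $\operatorname{Im}w$ is bounded. Since $|z|<1$, the identities
\begin{align*}
1-z^2&=(1-ze^{i\f})+ze^{i\f}(1-ze^{-i\f}),\\
2i\sin\f&=e^{i\f}(1-ze^{-i\f})-e^{-i\f}(1-ze^{i\f})
\end{align*}
give $|1-z^2|\leq2B$ and $\sin\f\leq B$. Therefore
\begin{align}\label{eq:Pbound}
|P(s)|\leq2A^{-d-1}B^{-d}\lesssim\d^{-d-1}(\d+\sin\f)^{-d}\qquad(0<\tau\leq2).
\end{align}

Next, $\n_m-k_m=f(1/k_m)$ with $f(v)=bv/(1+\sqrt{1+bv^2})$. This function is smooth on $[0,1/k_0]$, as $1+bk_0^{-2}=\n_0^2k_0^{-2}>0$. Taylor's formula for $v\mapsto e^{isf(v)}$ yields polynomials $p_j$ such that, uniformly for $s\in Q$ and $m\geq0$,
\begin{align*}
e^{i\n_ms}=e^{ik_ms}\Big(1+\sum_{j=1}^{n-1}p_j(s)k_m^{-j}\Big)+O(k_m^{-n}).
\end{align*}
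We multiply by $Z_m(\f)$ and sum over $m$. The remainders add up to $O(1)$ by \eqref{eq:trivial}. Using $k^{-j}=\frac1{(j-1)!}\int_0^\infty u^{j-1}e^{-ku}\,du$, we obtain
\begin{align*}
W(s)-P(s)=\sum_{j=1}^{n-1}\frac{p_j(s)}{(j-1)!}\int_0^\infty u^{j-1}P(s+iu)\,du+O(1).
\end{align*}
For $u\geq1$ we have $|P(s+iu)|\lesssim e^{-k_0u}$. For $u\leq1$ we apply \eqref{eq:Pbound} at $s+iu$, noting that $\dist(s+iu,L_\f)\geq\max(\d,u)$. This gives
\begin{align*}
|W(s)-P(s)|\lesssim1+(\d+\sin\f)^{-d}\int_0^1\max(\d,u)^{-d-1}\,du\lesssim\d^{-d}(\d+\sin\f)^{-d},
\end{align*}
since $d>0$ and $\d\lesssim1$ on $Q$. Adding \eqref{eq:Pbound} gives the bound for $W$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
For $x\geq1$ and $\f\in[0,\pi]$,
\begin{align*}
|\sI(x,\f)|\lesssim1+\sum_{\ell\in\sG(\f)}\min\Big(x\sin^2\ell,\ \frac{\sin\ell}{\sin\f}\Big)^{d},
\end{align*}
where the quotient is read as $+\infty$ if $\sin\f=0$.
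\end{prop}

\begin{proof}
For $s\in Q$, the distance $\d$ is attained in the set $L'=L_\f\cap[-\pi\rho,\pi+\pi\rho]$, which has $O(1)$ elements. We take absolute values in \eqref{eq:contour}. By Lemma \ref{lem:size}, and Lemma \ref{lem:curve} with $a=d$,
\begin{align*}
|\sI(x,\f)|\lesssim1+x^{-d}\sum_{\ell\in L'}\int_{\gamma_x\cap Q}\frac{|ds|}{|s-\ell|^{d+1}(h_\ell+\sin\f)^d}\lesssim1+\sum_{\ell\in L'}\big(xh_\ell(h_\ell+\sin\f)\big)^{-d}.
\end{align*}
By \eqref{eq:defh},
\begin{align*}
\frac1{xh_\ell(h_\ell+\sin\f)}=2\,\frac{h_\ell+\eta_\ell}{h_\ell+\sin\f}\leq2+\frac{2\eta_\ell}{h_\ell+\sin\f}.
\end{align*}
The last term vanishes unless $\ell\in\sG(\f)$, in which case $\eta_\ell=\sin\ell$. It remains to note that $\eta_\ell/h_\ell=2x\eta_\ell(h_\ell+\eta_\ell)\leq1+2x\eta_\ell^2$, again by \eqref{eq:defh}.
\end{proof}

\subsection{Principal terms at $\f=0,\pi$}

\begin{prop}\label{prop:asym}
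For $\f\in\{0,\pi\}$ and $x\geq1$,
\begin{align*}
\sI(x,\f)=\frac{2\rho^{n-1}}{(n-2)!}\,x^dT_\f(x)+O(1+x^{d-1}).
\end{align*}
\end{prop}

\begin{proof}
For any $\ell\in L_\f$, formula \eqref{eq:defP} becomes $P(s)=e^{ids/\rho}(1+\zeta)(1-\zeta)^{1-n}$ with $\zeta=e^{i(s-\ell)/\rho}$. So $P$ is meromorphic and its poles are the points $\ell\in L_\f$, with leading parts
\begin{align*}
\alpha_\ell(s-\ell)^{1-n},\qquad \alpha_\ell=2(i\rho)^{n-1}e^{id\ell/\rho}.
\end{align*}
For $\ell\in\sG(\f)$, the function
\begin{align*}
F_\ell(s)=\frac{(\sin\ell)^{n-2}\sin s}{(\cos\ell-\cos s)^{n-1}}
\end{align*}
has $\ell$ as its only pole in $\overline{Q}$, with leading part $(s-\ell)^{1-n}$. It is $O(e^{-\tau})$ for $\tau\geq1$. The substitution $w=\cos s$ maps $\gamma_x$ onto the line $\mathbb{R}-i/x$, traversed from right to left. Closing this line in the upper half-plane, we find
\begin{align*}
\frac1{2\pi}\int_{\gamma_x}e^{ix\cos s}F_\ell(s)\,ds&=\frac{(\sin\ell)^{n-2}}{2\pi}\int_{-\infty-i/x}^{\infty-i/x}\frac{e^{ixw}\,dw}{(\cos\ell-w)^{n-1}}\\
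&=(-i)^{n-1}\frac{(x\sin\ell)^{n-2}}{(n-2)!}e^{ix\cos\ell}.
\end{align*}
Thus $\sum_{\ell\in\sG(\f)}\alpha_\ell F_\ell$, put in place of $W$ in \eqref{eq:contour}, produces exactly the stated main term.

Let $E=W-\sum_{\ell\in\sG(\f)}\alpha_\ell F_\ell$. The poles of $P-\sum\alpha_\ell F_\ell$ in $\overline Q$ have order at most $n-2=2d$ at the points of $\sG(\f)$, and at most $2d+1$ at $0$ and $\pi$. There are no others. Lemma \ref{lem:size} gives $|W-P|\lesssim\d^{-2d}$. With $a=\max(2d-1,d)>0$, it follows that
\begin{align*}
|E(s)|\lesssim|s|^{-2d-1}+|s-\pi|^{-2d-1}+\sum_{\ell\in\sG(\f)}|s-\ell|^{-a-1}\qquad(s\in Q).
\end{align*}
Also, $E$ decays exponentially for $\tau\geq1$. By \eqref{eq:defh}, $h_0=h_\pi=(2x)^{-\frac12}$ and $h_\ell\geq(4x)^{-1}$. Lemma \ref{lem:curve} now gives $\int_{\gamma_x}|E||ds|\lesssim x^d+x^a$. So $E$ contributes $O(x^{a-d})=O(1+x^{d-1})$ to \eqref{eq:contour}.
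\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:dispersive}]
By \eqref{eq:kernel} and Proposition \ref{prop:small}, we may assume $x\geq1$. Part $(ii)$ then follows from the first entry of the minimum in Proposition \ref{prop:upper}. For $(i)$ we use the second entry, so it suffices to check that $\sin\ell\lesssim\sin\f$ for $\ell\in\sG(\f)$. This is clear in case $(a)$.

In case $(b)$, the only possible element of $\sG(\f)$ is $\ell=\rho\f$. Then $0<\f\leq\ell<\pi$. Since $u^{-1}\sin u$ decreases on $(0,\pi)$, we get $\sin\ell\leq\rho\sin\f$.

In case $(c)$, the only possible elements are $\rho\f$ and $\rho(2\pi-\f)$. For both of them $\sin\ell\leq\min(\ell,\pi-\ell)\leq\rho\f$. Finally, $\f\lesssim\sin\f$ on $[0,\pi-\e_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimality}]
Formula \eqref{eq:asym} follows from \eqref{eq:kernel} and Proposition \ref{prop:asym}. Its remainder is $o(x^d)$, which proves the criterion for \eqref{eq:lower} to hold for all large $x$. The frequencies $\cos\ell$ of $T_\f$ are distinct, so uniformly in $x_0$,
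\begin{align*}
\frac1R\int_{x_0}^{x_0+R}|T_\f(x)|^2\,dx=\sum_{\ell\in\sG(\f)}(\sin\ell)^{2n-4}+O(R^{-1}).
\end{align*}
If $\sG(\f)\neq\emptyset$ and $R$ is large, every interval of length $R$ therefore contains a point where $|T_\f|^2$ is at least half of this sum. After enlarging $R$ to absorb the remainder in \eqref{eq:asym}, we obtain \eqref{eq:lower} at these points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\rho\geq1$ and $c\geq0$, then $\n_0\geq d$ and Theorem \ref{thm:dispersive} $(i)$ gives \eqref{eq:disp}. Otherwise the kernel, which is continuous, is unbounded for each fixed $t$. This follows from Theorem \ref{thm:optimality} with $\f=\pi$ when $\rho<1$, and from Remark \ref{rem:small} when $c<0$.
\end{proof}

\appendix

\section{Cancellation among the principal terms}\label{app}

\begin{prop}
Let $n=3$, $\rho=\frac17$ and $\f\in\{0,\pi\}$. Then $\liminf_{x\to\infty}|T_\f(x)|=0$. Consequently, there is no $C>0$ for which \eqref{eq:lower} holds for all large $x$.
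\end{prop}

\begin{proof}
We have $\sG(0)=\{\frac{2\pi}7,\frac{4\pi}7,\frac{6\pi}7\}$ and $\sG(\pi)=\{\pi-\ell\mid\ell\in\sG(0)\}$. In both cases the three terms of $T_\f$ have moduli $\sin\frac\pi7$, $\sin\frac{2\pi}7$, $\sin\frac{4\pi}7$. By the law of sines, these are the sides of a triangle. Hence three complex numbers with these moduli can sum to zero.

The six primitive seventh roots of unity are linearly independent over $\mathbb{Q}$, and therefore so are the three frequencies $\cos\ell$, $\ell\in\sG(\f)$. By Kronecker's theorem, $(e^{ix\cos\ell})_{\ell\in\sG(\f)}$ comes arbitrarily close to every point of the three-dimensional torus as $x\to\infty$. This proves the first claim, and the second follows from Theorem \ref{thm:optimality}.
\end{proof}

\end{document}
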